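\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Collisions in the quantum comparison model]{The collision and set equality problems in the quantum comparison model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum algorithms which have access to a list of $2n$ numbers only through comparisons of its entries. We prove that the number of comparisons needed to distinguish a list without repetitions from a list in which every value occurs twice is of order $(n\log n)^{1/3}$. The same is true for finding a collision and for the set equality problem. Thus neither the known lower bound $n^{1/3}$ nor the known upper bound $n^{1/3}\log n$ is sharp.
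\end{abstract}

\subjclass[2020]{Primary 68Q12; Secondary 68Q17, 47B35}
\keywords{Collision problem, set equality, quantum query complexity, comparison model, Carleman operator}

\maketitle

\section{Introduction}

Let $x$ be a list of $2n$ numbers, and suppose that either all its entries are distinct or every value occurs exactly twice. The \emph{collision problem} is to decide which alternative holds. If a query returns the value of an entry, then the quantum algorithm of G.~Brassard, P.~H\o yer and A.~Tapp \cite{BHT} solves this problem with $O(n^{1/3})$ queries. S.~Aaronson and Y.~Shi \cite{AS} proved that this is optimal; see also \cite{Amb1,Kutin} and, for recent generalizations, \cite{PW}.

A special case is the \emph{set equality problem}. Here the list consists of two halves, each without repetitions, and their sets of values either coincide or are disjoint. The bound $\Omega(n^{1/3})$ for this case was obtained by M.~Zhandry \cite{Zh1} and, by the adversary method, by A.~Belovs and A.~Rosmanis \cite{BR}.

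In the comparison model, a query only tells whether $x_i<x_j$, $x_i=x_j$ or $x_i>x_j$. Quantum algorithms which look for equal entries in this model were studied in \cite{BDH,Amb2}. They keep a sorted table and consult it by binary search, at the price of a factor $\log n$. On the other hand, a comparison can be simulated by a bounded number of value queries. So the number $Q(n)$ of comparisons needed for either of the above problems satisfies
\begin{equation}
c\,n^{1/3}\leq Q(n)\leq C\,n^{1/3}\log n .
\label{a1}
\end{equation}
The price of binary search can be real. P.~H\o yer, J.~Neerbek and Y.~Shi \cite{HNS} showed that quantum search in a sorted table requires $\Omega(\log n)$ comparisons and that quantum sorting requires $\Omega(n\log n)$; their constant for searching was recently proved to be sharp in \cite{CC}. However, as far as we know, neither side of \eqref{a1} has been improved.

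In this paper we close the gap. We show that
\begin{equation}
Q(n)=\Theta\bigl((n\log n)^{1/3}\bigr)
\label{a2}
\end{equation}
for both problems, and also for the problem of finding two equal entries. In particular, comparisons are asymptotically weaker than value queries here, but only by the cube root of the cost of a binary search. The lower bound persists even if one half of the list can be read by value.

The upper bound in \eqref{a2} is short: we run the algorithm of \cite{BHT} on the smallest entries, which form a fraction $(\log n)^{-2}$ of the list. Most of the paper is devoted to the lower bound. We construct an explicit ``model'' operator which converts the state of an algorithm on disjoint sets into an approximation of its state on equal sets. As a function of one entry, a comparison has a single jump, and the main part of the error produced by this jump is dominated by the Carleman operator.

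The use of the Carleman operator, in the form of the Hilbert matrix, to bound the effect of a comparison goes back to \cite{HNS}. The leading term of our model operator is closely related to the matrices of \cite{BR}. Errors are summed by the hybrid argument of \cite{BBBV}, and the entries ``known'' to an algorithm are counted in the spirit of \cite{Zh2}. Other elementary arguments of the hybrid type, for value queries, can be found in \cite{AKV}.

\section{Main results}

\subsection{Definition of an algorithm}
We index the list by the disjoint union $I=A\cup B$, where $\abs A=\abs B=n$, and take its entries $x_i$ in $[0,1)$. The sets $A$ and $B$ are the two halves in the set equality problem. The letter $q$ always denotes a two-element subset of $I$.

\begin{definition}\label{def1}
Let $\calH=\bigoplus_q\calH_q$ be a finite dimensional Hilbert space. A \emph{query} is an operator $O(x)=\bigoplus_q O_q$, where $O_q=O_q(x_i,x_{i'})$, $q=\{i,i'\}$, is a measurable function with values in the unitary operators on $\calH_q$. It is a \emph{comparison} if every $O_q$ depends only on the sign of $x_i-x_{i'}$. An \emph{algorithm with $T$ queries} consists of a unit vector $\psi_0$, unitary operators $U_1,\dots,U_T$ and an orthogonal projection $\Pi$, all independent of $x$. Its states are
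\[
\psi_{t+1}(x)=U_{t+1}O(x)\psi_t(x),\qquad 0\leq t<T,
\]
and it reports a collision with probability $\norm{\Pi\psi_T(x)}^2$.
\end{definition}

This definition covers the usual forms of the comparison oracle, including the controlled ones. As usual, random choices and intermediate measurements do not change the model. The \emph{comparison complexity} of a problem is the least number of comparisons in an algorithm which is correct with probability at least $2/3$ on every admissible input. For the lower bound we allow more general queries.

\begin{assumption}\label{as1}
If $q=\{i,i'\}$ meets $B$, then $O_q$ depends only on the sign of $x_i-x_{i'}$.
\end{assumption}

\subsection{Amplitude amplification and the Carleman operator}
We use two known results. The first one can be found in \cite{BHMT}.

\begin{proposition}\label{pr1}
Let a unitary circuit prepare a superposition of indices in which the marked ones have total probability $\sin^2\theta$. There is an iteration, which uses the circuit, a test for being marked and their inverses a bounded number of times, with the following properties.
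\begin{enumerate}[\rm (i)]
\item After $k$ iterations the amplitudes of the marked indices are multiplied by $\sin((2k+1)\theta)/\sin\theta$.
\item Given $\varepsilon>0$, one can use $O(\varepsilon^{-1/2})$ iterations to find a marked index with probability at least $1/2$ whenever $\sin^2\theta\geq\varepsilon$.
\end{enumerate}
\end{proposition}

The second one is Hilbert's inequality \cite[Chapter IX]{HLP}.

\begin{proposition}\label{pr2}
The Carleman operator, that is, the integral operator in $L^2(0,\infty)$ with the kernel $1/(y+w)$, has norm $\pi$.
\end{proposition}

\subsection{Main result}

\begin{theorem}\label{th1}
Each of the following problems for lists of length $2n$ has comparison complexity $\Theta((n\log n)^{1/3})$:
\begin{enumerate}[\rm (i)]
\item the set equality problem;
\item the collision problem;
\item finding two equal entries in a list in which every value occurs exactly twice.
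\end{enumerate}
\end{theorem}

The lower bound already holds for the following two distributions. Let $p_0$ be the probability that an algorithm reports a collision when all $x_i$ are independent and uniform on $[0,1)$. Let $p_1$ be the same probability when $x_a$, $a\in A$, are independent and uniform and $x_{\mu(a)}=x_a$ for a uniformly random bijection $\mu:A\to B$.

\begin{theorem}\label{th2}
Let Assumption~\ref{as1} hold. Then every algorithm with $T$ queries satisfies
\[
\abs{\sqrt{p_1}-\sqrt{p_0}}\leq C\,T(n\log n)^{-1/3}+o(1),\qquad n\to\infty,
\]
where $C$ is an absolute constant and the term $o(1)$ depends only on $n$.
\end{theorem}

\subsection{Example}
Let the entries belong to $\{0,\dots,M-1\}$, where $M\geq n^3$. Suppose that, besides making comparisons, an algorithm may query the value of any entry indexed by $A$. Let us supply it with the values $\lfloor Mx_a\rfloor$ and with the comparisons of the real numbers $x_i$. Then Assumption~\ref{as1} is satisfied. Under both distributions, outside an event of probability $O(n^2/M)$, this is a legitimate run on the list $\lfloor Mx_i\rfloor$. So set equality still requires $\Omega((n\log n)^{1/3})$ queries. In contrast, $O(n^{1/3})$ queries suffice when both halves can be read.

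\subsection{The strategy of the proof of Theorem~\ref{th2}}
We regard $\psi_t$ as an element of $L^2([0,1)^I;\calH)$. The state on equal sets is the restriction of $\psi_t$ to the diagonal $x_{\mu(a)}=x_a$. Restriction is not a bounded operation in $L^2$, and in Section~\ref{sec.c} we replace it by a bounded operator $G^\mu$.

The leading term of $G^\mu$ discards the components of $\psi_t$ which depend on both members of some pair $(a,\mu(a))$. This term alone gives an error of order $(T/n)^{1/2}$ per query, and hence the bound $n^{1/3}$. The correction term discards such components gradually, over $J\asymp\log n$ dyadic scales. It is switched off in those ranges of values where the algorithm has collected unusually many entries. In Section~\ref{sec.b} we show that the error per query then drops to $(T/(nJ))^{1/2}$ for $T\asymp(nJ)^{1/3}$. The argument rests on four lemmas, which are proved in Section~\ref{sec.d}.

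\section{The model operator}\label{sec.c}

\subsection{Notation}
Below $n$ is large and $C$ denotes various absolute constants. We set
\begin{equation}
J=\lfloor\tfrac1{20}\log_2n\rfloor,\qquad K=2^J,\qquad \tau=(nJ)^{1/3},\qquad \eta=\frac K{J\tau}.
\label{c1}
\end{equation}
Then
\begin{equation}
\frac\tau n=\frac J{\tau^2},\qquad \frac{JK^5\tau^2}n\to0,\qquad \frac{K^3}\tau\to0 .
\label{c2}
\end{equation}
Theorem~\ref{th2} is trivial for $T>\tau$, so we assume that $T\leq\tau$.

Let $\h=L^2(0,1)$, let $P$ be the orthogonal projection in $\h$ onto the constants, and let $Q=1-P$. For an operator $Y$ in $\h$, we denote by $Y_i$ its action in the variable $x_i$ on Hilbert space valued functions of $x$.

We say that a function $\varphi$ has \emph{degree} at most $d$ if it is annihilated by every product of more than $d$ distinct projections $Q_i$. Since these projections commute, such a function satisfies
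\begin{equation}
\sum_i\norm{Q_i\varphi}^2\leq d\norm\varphi^2 .
\label{c3}
\end{equation}
The state $\psi_t$ is a sum of functions of at most $2t$ variables each. Therefore it has degree at most $2\tau$, and so do its components $\psi_{t,q}$ in $\calH_q$.

\subsection{Averaging over dyadic scales}
Let $D_j(y)$ be the half-open dyadic interval of length $2^{-j}$ which contains $y$. The $K$ dyadic intervals of length $2^{-J}$ will be called \emph{cells} and denoted by $\sigma$. Let $\kappa$ be the operator in $\h$ with the kernel
\[
\kappa(y,w)=\frac1J\sum_{j=1}^J2^j\,\one_{D_j(y)}(w).
\]
It is an average of conditional expectations, so $0\leq\kappa\leq1$ and $\kappa P=P$. For $s\in[0,1)$, put
\[
k_s(y,w)=\sum_{j=1}^J2^j\,\one_{D_j(s)}(y)\one_{D_j(s)}(w).
\]
As a function of $y$, this kernel is constant on every cell.

\begin{lemma}\label{lma.c1}
The operator in $\h$ with the kernel $k_s$ has norm at most $8\pi$. If $O(y)$ is a unitary operator which depends only on the sign of $y-s$, then
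\begin{equation}
\kappa(y,w)\norm{O(y)-O(w)}\leq 2J^{-1}k_s(y,w).
\label{c4}
\end{equation}
In particular, $\norm{\kappa O-O\kappa}\leq16\pi/J$.
\end{lemma}

We postpone the proof to the Appendix.

\subsection{The operator $G^\mu$}
We call a bounded operator $\Gamma:\h\otimes\h\to\h$ a \emph{gluing} if
\[
\Gamma(f\otimes1)=\Gamma(1\otimes f)=f,\qquad f\in\h .
\]
Let $\Gamma_0$ be the gluing which vanishes on the range of $Q\otimes Q$; clearly, $\norm{\Gamma_0}\leq2$. For a cell $\sigma$, define $Z_\sigma:\h\otimes\h\to\h$ by
\[
(Z_\sigma\varphi)(y)=\one_\sigma(y)\int_0^1\kappa(y,w)\,\bigl((Q\otimes Q)\varphi\bigr)(y,w)\,dw .
\]
By the Cauchy--Schwarz inequality, $\norm{Z_\sigma}\leq K^{1/2}$. The operator $\Gamma_0+\zeta Z_\sigma$ is a gluing for every complex $\zeta$.

Let $\mu$ be a bijection from a subset of $A$ onto a subset of $B$. We denote by $\Gamma^\mu$ the tensor product of copies of $\Gamma$, one for each pair $(a,\mu(a))$. Such a copy maps functions of $(x_a,x_{\mu(a)})$ to functions of $x_a$. We also set
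\begin{equation}
Z_\sigma^\mu=\frac d{d\zeta}(\Gamma_0+\zeta Z_\sigma)^\mu\Big|_{\zeta=0}.
\label{c5}
\end{equation}
In other words, we apply $Z_\sigma$ to one pair and $\Gamma_0$ to all the others, and sum over the choices of this pair.

Next, consider the operators
\[
e_\sigma=Q\one_\sigma Q,\qquad N_\sigma=\sum_{i\in I}e_{\sigma,i},\qquad H_\sigma=\prod_{a\in A}(1-\eta e_{\sigma,a}).
\]
One may think of $N_\sigma$ as the number of entries in $\sigma$ known to the algorithm. We have $0\leq e_\sigma\leq1$, $e_\sigma P=0$ and $\sum_\sigma e_\sigma=Q$. For a fixed $\sigma$, the operators $e_{\sigma,i}$ commute with each other and with all $P_j$.

Finally, for a bijection $\mu:A\to B$ we define
\begin{equation}
G^\mu=\Gamma_0^\mu+\sum_\sigma Z_\sigma^\mu H_\sigma .
\label{c6}
\end{equation}
This operator maps $L^2([0,1)^I;\calH)$ to $L^2([0,1)^A;\calH)$. It preserves constant functions and commutes with all operators in $\calH$ which do not depend on $x$.

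\section{Proofs of Theorems~\ref{th1} and \ref{th2}}\label{sec.b}

\subsection{The upper bound}\label{sec.b1}
Suppose that every value occurs exactly twice. Put $\ell=\lceil\log_2n\rceil$ and $m=\lceil(n/\ell^2)^{1/3}\rceil$.

1. Choose $\ell^2$ indices independently and uniformly, and find among them an index $j$ with the least value. Let $\rho$ be the rank of $x_j$ among the $n$ values. The probability that $\rho>t$ equals $(1-t/n)^{\ell^2}$ for $t=0,\dots,n$. Hence, with probability tending to $e^{-1}-e^{-2}$,
\begin{equation}
\ell^{-2}\leq\rho/n\leq2\ell^{-2}.
\label{b0}
\end{equation}
Assume \eqref{b0}. The set $X=\{i:x_i\leq x_j\}$ consists of $\rho$ pairs of equal entries, and membership in $X$ is tested by one comparison.

2. Apply Proposition~\ref{pr1}(i) to the uniform superposition over $I$, with the marked set $X$ and $k=\lfloor\ell/2\rfloor$. By \eqref{b0}, the angle $(2k+1)\theta$ lies between $1-o(1)$ and $\sqrt2+o(1)$. We obtain a circuit with $O(\ell)$ comparisons whose output belongs to $X$ with probability at least $1/2$ and, conditionally on this, is uniform on $X$.

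Run this circuit $m$ times, measure, and let $S$ be the set of the outputs which belong to $X$. Since $m\to\infty$ and $m^2/\rho\to0$, with probability $1-o(1)$ we have $\abs S\geq m/4$ and the values on $S$ are distinct. Sort these values. This step costs $O(m\ell)$ comparisons.

3. Now mark an index $i\notin S$ if $x_i$ is one of the values on $S$. This is tested by binary search with $O(\ell)$ comparisons. The circuit of step 2 outputs a marked index with probability at least $m/(16\rho)\geq1/(32m^2)$. By Proposition~\ref{pr1}(ii), we find such an index, and hence two equal entries, with probability at least $1/2$ after $O(m)$ iterations.

The total cost is $O(\ell^2+m\ell)=O((n\log n)^{1/3})$, and the probability of success is bounded below. We repeat the procedure a bounded number of times and check each answer by one comparison. This solves problem (iii) of Theorem~\ref{th1}. On a list without repetitions no answer passes the check, so it also solves problems (i) and (ii).

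Conversely, an algorithm for (iii) followed by such a check solves (ii), and (i) is a special case of (ii). An algorithm for (i) has $p_1\geq2/3$ and $p_0\leq1/3$. Thus Theorem~\ref{th1} follows from Theorem~\ref{th2}.

\subsection{Reduction to a single query}
Let $O^\mu$ and $\psi_t^\mu$ be the functions of $(x_a)_{a\in A}$ obtained from $O$ and $\psi_t$ by setting $x_{\mu(a)}=x_a$. We write $\E$ for the average over $\mu$. Then
\[
p_0=\norm{\Pi\psi_T}^2,\qquad p_1=\E\norm{\Pi\psi_T^\mu}^2 .
\]
The properties of $G^\mu$ which we need are as follows.

\begin{theorem}\label{th.b1}
Let Assumption~\ref{as1} hold and let $T\leq\tau$. Then
\begin{align}
\E\norm{(O^\mu G^\mu-G^\mu O)\psi_t}^2&\leq C\tau^{-2},\qquad 0\leq t<T,
\label{b1}\\
\E\norm{G^\mu\Pi\psi_T}^2&=\norm{\Pi\psi_T}^2+o(1).
\label{b2}
\end{align}
\end{theorem}

Let us deduce Theorem~\ref{th2}. We have $\psi_0^\mu=G^\mu\psi_0$ and
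\[
\psi^\mu_{t+1}-G^\mu\psi_{t+1}
=U_{t+1}O^\mu(\psi^\mu_t-G^\mu\psi_t)+U_{t+1}(O^\mu G^\mu-G^\mu O)\psi_t .
\]
By \eqref{b1} and the triangle inequality,
\[
\bigl(\E\norm{\psi_T^\mu-G^\mu\psi_T}^2\bigr)^{1/2}\leq CT/\tau .
\]
It remains to apply $\Pi$ and to use \eqref{b2}.

\subsection{Four lemmas}
The norm of $G^\mu$ is exponentially large. The first two lemmas show that, on average over $\mu$, this does not affect the states of an algorithm.

Let $V_i$ be the operator which applies $Q_i$ and then renames $x_i$ as a new variable $u\in[0,1)$:
\[
(V_i\varphi)(x,u)=(Q_i\varphi)(x)\big|_{x_i=u}.
\]
We regard $V_i\varphi$ as a function of $x$ with values in a larger Hilbert space; every application of such an operator creates its own new variable. The function $V_i\varphi$ is independent of $x_i$, so $V_iV_i=0$. The operators $V_i$ commute, up to the order of the new variables. They do not increase the degree, and $\norm{V_i\varphi}=\norm{Q_i\varphi}$.

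For $F\subset I$, put
\[
V_F=\sum_{i\in F}V_i,\qquad V_F^{k,l}=(V_{F\cap A})^k(V_{F\cap B})^l .
\]
Let $\Lambda\varphi$ be the direct sum of all the functions $V_F^{k,l}\varphi$, weighted in such a way that
\begin{equation}
\norm{\Lambda\varphi}^2=\sum_{k,l\geq0}(8\tau)^{-2(k+l)}\,\E_F\norm{V_F^{k,l}\varphi}^2 .
\label{b3}
\end{equation}
Here $\E_F$ is the uniform average over the subsets of $I$. The map $\Lambda$ does not increase the degree and respects the decomposition $\calH=\bigoplus\calH_q$. The term $k=l=0$ in \eqref{b3} equals $\norm\varphi^2$.

\begin{lemma}\label{lma.b2}
For $t\leq\tau$ we have $\norm{\Lambda\psi_t}^2\leq2$.
\end{lemma}

Let $A'\subset A$ and $B'\subset B$ be such that $\abs{A'}=\abs{B'}\geq n-2$. We call an operator \emph{local} if it acts only in $\calH$ and in the variables indexed by $I\setminus(A'\cup B')$. We set $H'_\sigma=\prod_{a\in A'}(1-\eta e_{\sigma,a})$ and write $\E'$ for the average over the bijections $\mu':A'\to B'$.

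\begin{lemma}\label{lma.b3}
Let $\varphi$ have degree at most $2\tau$, let $L$ and $L_\sigma$ be local operators, and put
\[
\chi=L\varphi+\sum_\sigma L_\sigma H'_\sigma\varphi,\qquad
\lambda=\norm{L\Lambda\varphi}+\sum_\sigma\norm{L_\sigma\Lambda\varphi}.
\]
Then $\norm\chi\leq\lambda$ and
\begin{align}
\bigl|\E'\norm{\Gamma_0^{\mu'}\chi}^2-\norm\chi^2\bigr|&\leq C\tau^2n^{-1}\lambda^2,
\label{b4}\\
\E'\norm{Z_\sigma^{\mu'}LH'_\sigma\varphi}^2&\leq CK^{-4}\norm{L\Lambda\varphi}^2 .
\label{b5}
\end{align}
\end{lemma}

The third lemma says that an algorithm can locate only $O(\tau/J)$ entries precisely, and that it cannot concentrate many known entries in few cells.

\begin{lemma}\label{lma.b4}
Let Assumption~\ref{as1} hold. Then for $t\leq\tau$
\begin{align}
\sum_{b\in B}\norm{(1-\kappa_b)\psi_t}^2&\leq C\tau/J,
\label{b6}\\
\eta\sum_\sigma\norm{N_\sigma\psi_t}^2&\leq C\tau/J .
\label{b7}
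\end{align}
\end{lemma}

The last lemma deals with a single pair. Let $q=\{i,i'\}$, and let $p\notin q$ belong to the half of $I$ which does not contain $i$. Put
\[
\wt H_\sigma=\prod_{a\in A\setminus(q\cup\{p\})}(1-\eta e_{\sigma,a}),\qquad
\wt\Gamma=\Gamma_0+\sum_\sigma Z_\sigma\wt H_\sigma .
\]
Here $\Gamma_0$ and $Z_\sigma$ act in the variables $x_i$, $x_p$, the one indexed by $A$ being the first, and replace them by one variable $y$. Define
\[
\Delta_{q,i,p}=O_q(y,x_{i'})\wt\Gamma-\wt\Gamma O_q(x_i,x_{i'}).
\]

\begin{lemma}\label{lma.b5}
Let Assumption~\ref{as1} hold. Then for $t<T\leq\tau$
\[
\sum_q\sum_{i\in q}\sum_p\norm{\Delta_{q,i,p}Q_p\psi_{t,q}}^2\leq C\tau/J .
\]
\end{lemma}

\subsection{The proof of Theorem~\ref{th.b1}}
1. Apply Lemma~\ref{lma.b3} with $A'=A$, $B'=B$, $L=\Pi$, $L_\sigma=0$ and $\varphi=\psi_T$, and use Lemma~\ref{lma.b2}. We find that
\[
\E\norm{\Gamma_0^\mu\Pi\psi_T}^2=\norm{\Pi\psi_T}^2+O(\tau^2/n),\qquad
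\E\Bigl\lVert\sum_\sigma Z_\sigma^\mu H_\sigma\Pi\psi_T\Bigr\rVert^2=O(K^{-2}).
\]
This proves \eqref{b2}.

2. The left-hand side of \eqref{b1} is a sum over $q$. Fix $q=\{i,i'\}$ and write $\varphi=\psi_{t,q}$, $\Phi=\Lambda\varphi$. Let $\nu$ consist of the one or two pairs of $\mu$ which meet $q$. Conditionally on $\nu$, the remaining pairs form a uniformly random bijection $\mu':A'\to B'$. Put
\[
\gamma=\Gamma_0^\nu,\qquad z_\sigma=Z_\sigma^\nu,\qquad h_\sigma=\prod_{a\in A\setminus A'}(1-\eta e_{\sigma,a}).
\]
These operators are local, and
\[
\norm\gamma\leq4,\qquad \norm{z_\sigma}\leq4K^{1/2},\qquad \norm{h_\sigma-1}\leq2\eta .
\]
Write $\delta(L)=O_q^\mu L-LO_q$. Since $Z_\sigma^\mu=\Gamma_0^{\mu'}z_\sigma+Z_\sigma^{\mu'}\gamma$ and $H_\sigma=h_\sigma H'_\sigma$, the vector $\xi=(O^\mu G^\mu-G^\mu O)\varphi$ can be written as
\begin{equation}
\xi=\Gamma_0^{\mu'}\chi+\sum_\sigma Z_\sigma^{\mu'}\delta(\gamma h_\sigma)H'_\sigma\varphi,
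\qquad
\chi=\delta(\gamma)\varphi+\sum_\sigma\delta(z_\sigma h_\sigma)H'_\sigma\varphi .
\label{b8}
\end{equation}
Lemma~\ref{lma.b3} gives the crude bound $\E'\norm\xi^2\leq CK^3\norm\Phi^2$. We use it when $q$ itself is a pair of $\mu$. This event has probability at most $1/n$, so its contribution to $\E\norm\xi^2$ is at most $CK^3n^{-1}\norm\Phi^2\leq C\tau^{-2}\norm\Phi^2$.

3. Now suppose that $i$ and $i'$ have partners $p,p'\notin q$, and put $R=1-P_pP_{p'}$. The projections $P_p$, $P_{p'}$ commute with $O_q$ and $h_\sigma$. On functions independent of $x_p$ and $x_{p'}$, the operator $\gamma$ merely renames variables and $z_\sigma$ vanishes. Therefore the operators $\delta(\gamma)$, $\delta(z_\sigma)$ and $\delta(z_\sigma h_\sigma)$ do not change when multiplied by $R$ on the right. In particular,
\[
\norm{\delta(\gamma h_\sigma)\Phi}\leq C\norm{R\Phi}+C\eta\norm\Phi .
\]
Applying Lemma~\ref{lma.b3} to \eqref{b8}, we obtain
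\[
\E'\norm\xi^2\leq2\norm\chi^2+CK^3\tau^2n^{-1}\norm{R\Phi}^2+CK^{-2}\bigl(\norm{R\Phi}^2+\eta^2\norm\Phi^2\bigr).
\]
Furthermore,
\[
\norm\chi\leq\norm{\Delta\varphi}+CK^{3/2}\eta\norm{R\Phi},\qquad\text{where}\quad
\Delta=\delta(\gamma)+\sum_\sigma\delta(z_\sigma)H'_\sigma .
\]
In view of \eqref{c1} and \eqref{c2}, these estimates yield
\begin{equation}
\E'\norm\xi^2\leq C\bigl(\norm{\Delta\varphi}^2+J^{-1}\norm{R\Phi}^2+\tau^{-2}\norm\Phi^2\bigr).
\label{b9}
\end{equation}

4. We have $\Delta=\Delta R$ and $R=Q_pP_{p'}+P_pQ_{p'}+Q_pQ_{p'}$. Consider functions independent of $x_{p'}$. On the pair $\{i',p'\}$ the operator $\Gamma_0$ then acts as the identity and $Z_\sigma$ as zero; also $H'_\sigma$ acts as $\wt H_\sigma$. So on such functions $\Delta$ coincides with $\Delta_{q,i,p}$. The latter operator commutes with $P_{p'}$. Arguing in the same way for the other pair, we get
\begin{equation}
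\norm{\Delta\varphi}\leq\norm{\Delta_{q,i,p}Q_p\varphi}+\norm{\Delta_{q,i',p'}Q_{p'}\varphi}+CK^{3/2}\norm{Q_pQ_{p'}\varphi}.
\label{b10}
\end{equation}

5. It remains to average over $\nu$ on the event considered in steps 3 and 4. A given value of $p$, or of $p'$, has probability at most $1/n$. A given value of $(p,p')$ has probability at most $2/n^2$. By \eqref{c3} and \eqref{c2}, the average of
\[
J^{-1}\norm{R\Phi}^2\leq J^{-1}\bigl(\norm{Q_p\Phi}^2+\norm{Q_{p'}\Phi}^2\bigr)
\]
is at most $4\tau^{-2}\norm\Phi^2$. Similarly, the average of $K^3\norm{Q_pQ_{p'}\varphi}^2$ is at most $8K^3\tau^2n^{-2}\norm\varphi^2\leq C\tau^{-2}\norm\Phi^2$. Hence step 2, \eqref{b9} and \eqref{b10} give
\[
\E\norm\xi^2\leq C\tau^{-2}\norm{\Lambda\psi_{t,q}}^2+\frac Cn\sum_{i\in q}\sum_p\norm{\Delta_{q,i,p}Q_p\psi_{t,q}}^2 .
\]
We sum over $q$ and use Lemmas~\ref{lma.b2} and \ref{lma.b5}. Since $\tau/(nJ)=\tau^{-2}$, we arrive at \eqref{b1}. \qed

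\section{Proofs of Lemmas~\ref{lma.b2}--\ref{lma.b5}}\label{sec.d}

\subsection{Estimates for the states of an algorithm}

\begin{proof}[Proof of Lemma~\ref{lma.b2}]
Let $v_m(t)$ be the maximum of $\norm{V_{F_1}\cdots V_{F_m}\psi_t}$ over all $F_1,\dots,F_m\subset I$. We label the variable created by $V_{F_j}$ by $j$; with this convention the operators $V_{F_j}$ commute. For $S\subset\{1,\dots,m\}$, let $O^{(S)}$ be the result of applying to $O$ the maps $Y\mapsto V_{F_j}Y-YV_{F_j}$, $j\in S$. Then
\[
V_{F_1}\cdots V_{F_m}O=\sum_SO^{(S)}\prod_{j\notin S}V_{F_j}.
\]
The operator $O^{(S)}$ is a direct sum over $q$. For $i\notin q$ the operator $V_i$ commutes with $O_q$, so in the summand with index $q$ we may replace $V_{F_j}$ by $V_{F_j\cap q}$, whose norm is at most $2$. Thus $\norm{O^{(S)}}\leq4^{\abs S}$, and
\[
v_m(t+1)\leq\sum_{s=0}^m\binom ms4^sv_{m-s}(t).
\]
Since $v_0(t)=1$ and $v_m(0)=0$ for $m\geq1$, induction gives $v_m(t)\leq(4t)^m$. By \eqref{b3}, we have $\norm{\Lambda\psi_t}^2\leq\sum_{k,l\geq0}4^{-k-l}\leq2$.
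\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma.b4}]
1. The quantity $\sum_{b\in B}\ip{\psi_t}{(1-\kappa_b)\psi_t}$ vanishes for $t=0$ and is not affected by the operators $U_t$. On the component $\psi_{t,q}$, a query changes only the terms with $b\in q$. By Assumption~\ref{as1} and Lemma~\ref{lma.c1}, each of them changes by at most $16\pi J^{-1}\norm{\psi_{t,q}}^2$. So the quantity is at most $32\pi t/J$. Since $(1-\kappa)^2\leq1-\kappa$, this proves \eqref{b6}.

2. Put $S_t=\sum_\sigma\norm{N_\sigma\psi_t}^2$. Fix $q$ and write $N_\sigma=N'_\sigma+f_\sigma$, where $f_\sigma=\sum_{i\in q}e_{\sigma,i}$. For any $\varphi$ with values in $\calH_q$,
\begin{equation}
\sum_\sigma\norm{N_\sigma\varphi}^2=\sum_\sigma\norm{N'_\sigma\varphi}^2+2\sum_\sigma\ip{N'_\sigma\varphi}{f_\sigma\varphi}+\sum_\sigma\norm{f_\sigma\varphi}^2 .
\label{d1}
\end{equation}
Let us see how the right-hand side changes when $\varphi$ is replaced by $O_q\varphi$. The operator $N'_\sigma$ commutes with $O_q$, so the first sum does not change. The last sum lies between $0$ and $4\norm\varphi^2$, because $f_\sigma^2\leq2f_\sigma$ and $\sum_\sigma f_\sigma\leq2$.

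In the middle sum we write, in each of the two variables,
\[
e_\sigma=\one_\sigma-P\one_\sigma-Q\one_\sigma P .
\]
The contribution of $\one_\sigma$ does not change. Next,
\[
\ip{N'_\sigma\varphi}{Q\one_\sigma P\varphi}=\ip{P\one_\sigma Q\varphi}{N'_\sigma\varphi},
\qquad
\sum_\sigma\norm{P\one_\sigma g}^2\leq K^{-1}\norm g^2\quad\text{for all } g.
\]
So each of the other two terms contributes to $\sum_\sigma\ip{N'_\sigma\varphi}{f_\sigma\varphi}$ at most
\[
K^{-1/2}\Bigl(\sum_\sigma\norm{N'_\sigma\varphi}^2\Bigr)^{1/2}\norm\varphi
\]
in modulus, both before and after the replacement.

Note that $\norm{N'_\sigma\varphi}\leq\norm{N_\sigma\varphi}$, since $N'_\sigma$ and $f_\sigma$ are commuting nonnegative operators. Taking $\varphi=\psi_{t,q}$ and summing over $q$, we obtain
\[
S_{t+1}\leq S_t+16K^{-1/2}S_t^{1/2}+4,\qquad S_0=0 .
\]
Hence $S=\max_tS_t$ satisfies $S\leq16\tau K^{-1/2}S^{1/2}+4\tau$. As $K\leq\tau$, it follows that $S\leq C\tau^2/K$, which is \eqref{b7}.
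\end{proof}

\subsection{Proof of Lemma~\ref{lma.b3}}
We need a normal form for operators in two variables. It is verified in the Appendix.

\begin{lemma}\label{lma.d1}
Let $\Gamma$ be a gluing, and let $X_{a,b}$ be the operator $\Gamma^*\Gamma-1$ acting in the variables $x_a$, $x_b$. Then
\[
X_{a,b}=\sum\,(V_a^\alpha V_b^\beta)^*\,X^{\alpha\beta\alpha'\beta'}\,V_a^{\alpha'}V_b^{\beta'},
\]
where the sum is over the nine choices of $\alpha,\beta,\alpha',\beta'\in\{0,1\}$ with $\alpha+\alpha'\geq1$ and $\beta+\beta'\geq1$. The coefficients act only in the new variables, do not depend on $a$, $b$, and have norms at most $4\norm\Gamma^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lma.b3}]
Define $\Lambda'$ as in \eqref{b3}, but with $F$ uniformly distributed over the subsets of $A'\cup B'$. In steps 1 and 2 we prove that
\begin{equation}
\bigl|\E'\norm{\Gamma^{\mu'}\chi}^2-\norm\chi^2\bigr|\leq\bigl(e^{C\norm\Gamma^2\tau^2/n}-1\bigr)\norm{\Lambda'\chi}^2
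\label{d2}
\end{equation}
for every gluing $\Gamma$ and every Hilbert space valued function $\chi$ of degree at most $2\tau$ in the variables indexed by $A'\cup B'$.

1. Let $n'=\abs{A'}$. We expand the product $(\Gamma^{\mu'})^*\Gamma^{\mu'}=\prod_{a\in A'}(1+X_{a,\mu'(a)})$ and average. This gives
\begin{equation}
\E'\norm{\Gamma^{\mu'}\chi}^2-\norm\chi^2=\sum_{m=1}^{n'}\frac{(n'-m)!}{m!\,n'!}\sum\ip\chi{X_{a_1,b_1}\cdots X_{a_m,b_m}\chi},
\label{d3}
\end{equation}
where the inner sum is over distinct $a_1,\dots,a_m\in A'$ and distinct $b_1,\dots,b_m\in B'$. By Lemma~\ref{lma.d1}, it splits into $9^m$ sums.

Fix one of them. Its terms have the form $\ip{W\chi}{YW'\chi}$, where $W$ and $W'$ are products of the operators $V_i$. The operator $Y$ acts in the new variables, is the same for all terms, and $\norm Y\leq(4\norm\Gamma^2)^m$. Each of the $2m$ summation indices occurs in $W$ only (a \emph{left} index), in $W'$ only (a \emph{right} index), or in both (a \emph{double} index). Let $k$ and $l$ be the numbers of left indices in $A'$ and $B'$, and let $k'$ and $l'$ be those of right indices. Put $r=k+l+k'+l'$.

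2. A term vanishes if an index is repeated in $W$ or in $W'$, because $V_iV_i=0$. So the only essential restriction is that the left indices differ from the right ones. For distinct indices, the probability that a random set $F\subset A'\cup B'$ contains all the right indices and none of the left ones equals $2^{-r}$. Therefore our sum equals
\[
2^r\,\E_F\sum_{\mathbf i}\ip{V_{\mathbf i}V_{F^c}^{k,l}\chi}{YV_{\mathbf i}V_F^{k',l'}\chi},
\]
up to a fixed ordering of the new variables. Here $F^c$ is the complement of $F$ in $A'\cup B'$, the tuple $\mathbf i$ runs over all values of the $2m-r$ double indices, and $V_{\mathbf i}$ is the corresponding product.

Repeated use of \eqref{c3} shows that $\sum_{\mathbf i}\norm{V_{\mathbf i}g}^2\leq(2\tau)^{2m-r}\norm g^2$ for every $g$ of degree at most $2\tau$. By the Cauchy--Schwarz inequality and the definition of $\Lambda'$, the modulus of our sum is at most
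\[
2^r(4\norm\Gamma^2)^m(2\tau)^{2m-r}(8\tau)^r\norm{\Lambda'\chi}^2\leq(C\norm\Gamma^2\tau^2)^m\norm{\Lambda'\chi}^2 .
\]
Since $(n'-m)!/n'!\leq(e/n')^m$, substitution into \eqref{d3} yields \eqref{d2}.

3. Next, let us check that
\begin{equation}
\norm{\Lambda'LH'_\sigma\varphi}\leq\norm{\Lambda'L\varphi}\leq4\norm{L\Lambda\varphi}
\label{d4}
\end{equation}
for every local $L$. Both $L$ and $V_b$, $b\in B'$, commute with $H'_\sigma$. For $a\in A'$, the operator $V_aH'_\sigma$ equals $H'_\sigma V_a$ followed by the contraction $1-\eta e_\sigma$ in the new variable. This gives the first inequality. If $F\subset A'\cup B'$, then $L$ commutes with $V_F^{k,l}$. A random subset of $I$ is contained in $A'\cup B'$ with probability at least $1/16$, and this gives the second inequality.

4. The operators $H'_\sigma$ and the local operators do not increase the degree in the variables indexed by $A'\cup B'$. The bound $\norm\chi\leq\lambda$ follows by keeping only the term $k=l=0$ of $\Lambda\varphi$. By \eqref{d4}, we have $\norm{\Lambda'\chi}\leq4\lambda$, so \eqref{d2} with $\Gamma=\Gamma_0$ gives \eqref{b4}.

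Finally, let $\Gamma=\Gamma_0+\zeta Z_\sigma$ with $\abs\zeta=K^2$. Then $\norm\Gamma^2\leq CK^5$, and \eqref{c2}, \eqref{d2}, \eqref{d4} imply that
\[
\E'\norm{(\Gamma_0+\zeta Z_\sigma)^{\mu'}LH'_\sigma\varphi}^2\leq C\norm{L\Lambda\varphi}^2 .
\]
Cauchy's estimate for the derivative \eqref{c5} now gives \eqref{b5}.
\end{proof}

\subsection{Proof of Lemma~\ref{lma.b5}}
Fix $q=\{i,i'\}$ and write $\varphi=\psi_{t,q}$, $s=x_{i'}$ and $O(y)=O_q(y,s)$. Let $\sigma(y)$ be the cell which contains $y$. The operators $\wt H_\sigma$ commute with $O_q$ and with all operators acting in $x_i$ and $x_p$.

1. We start with two operator inequalities. For a fixed $\sigma$ the operators $e_{\sigma,j}$ commute, so they may be treated as numbers in $[0,1]$. We have $(1-\wt H_\sigma)^2\leq1-\wt H_\sigma\leq\eta N_\sigma$ for every $p$. Hence, for any function $g$,
\begin{equation}
\sum_p\sum_\sigma\norm{(1-\wt H_\sigma)\one_\sigma(x_p)Q_pg}^2\leq\eta\sum_\sigma\norm{N_\sigma g}^2 .
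\label{d5}
\end{equation}
Next, $\sum_ac_a\prod_{a'\neq a}(1-c_{a'})\leq1$ for any numbers $c_a\in[0,1]$. Take $c_a=\eta e_{\sigma,a}$, $a\in A\setminus q$, and use $\wt H_\sigma^2\leq\wt H_\sigma$. If $i\in B$, so that $p$ runs over $A\setminus q$, we obtain for every $\sigma$
\begin{equation}
\sum_p\norm{\wt H_\sigma\one_\sigma(x_p)Q_pg}^2\leq\eta^{-1}\norm g^2 .
\label{d6}
\end{equation}
This inequality also holds when the variables $x_i$, $x_{i'}$ are frozen.

2. Let $i\in A$, so that $p\in B$. From the definitions of $\Gamma_0$ and $Z_\sigma$ and the identity $Q_i=1-P_i$, we get
\[
(\wt\Gamma Q_pg)(y)=\wt H_{\sigma(y)}(\kappa_pQ_pg)\big|_{x_i=x_p=y}+(B_pg)(y),
\]
where
\[
(B_pg)(y)=\Bigl((1-\wt H_{\sigma(y)})Q_pP_ig+\wt H_{\sigma(y)}(1-\kappa_p)P_ig\Bigr)\Big|_{x_p=y}.
\]
The first term of $\wt\Gamma Q_p$ intertwines $O(x_i)$ and $O(y)$ exactly. Therefore
\[
\norm{\Delta_{q,i,p}Q_p\varphi}\leq\norm{B_p\varphi}+\norm{B_pO_q\varphi}.
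\]
By \eqref{d5},
\[
\sum_p\norm{B_pg}^2\leq2\eta\sum_\sigma\norm{N_\sigma g}^2+2\sum_{b\in B}\norm{(1-\kappa_b)g}^2 .
\]
We take $g=\psi_{t,q}$ and $g=O_q\psi_{t,q}$ and sum over $q$. Since $O\psi_t=U_{t+1}^*\psi_{t+1}$, Lemma~\ref{lma.b4} bounds both sums by $C\tau/J$.

3. Let $i\in B$, so that $p\in A$. Denote by $\varphi_p(y,w)$ the function $Q_p\varphi$ at $x_p=y$, $x_i=w$. Since $\kappa Q=\kappa-P$, we have $\Delta_{q,i,p}Q_p\varphi=\alpha_p+\beta_p$, where
\begin{align*}
\alpha_p(y)&=\int_0^1\bigl(O(y)-O(w)\bigr)(1-\wt H_{\sigma(y)})\varphi_p(y,w)\,dw,\\
\beta_p(y)&=\int_0^1\kappa(y,w)\bigl(O(y)-O(w)\bigr)\wt H_{\sigma(y)}\varphi_p(y,w)\,dw .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{d5},
\[
\sum_p\norm{\alpha_p}^2\leq4\eta\sum_\sigma\norm{N_\sigma\varphi}^2 .
\]
According to \eqref{b7}, the sum of these bounds over $q$ is at most $C\tau/J$.

4. To estimate $\beta_p$, we freeze $s$. Let $f(w)$ be the norm of $\varphi$ at $x_i=w$, $x_{i'}=s$, taken in $L^2$ of the variables indexed by $I\setminus q$. By \eqref{d6}, for every $w$ and $\sigma$ the vector
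\[
\bigl(\one_\sigma(\cdot)\wt H_\sigma\varphi_p(\cdot,w)\bigr)_{p\in A\setminus q}
\]
has norm at most $\eta^{-1/2}f(w)$ in the direct sum over $p$ of these $L^2$ spaces. We use \eqref{c4} and Minkowski's inequality in this direct sum. Since $k_s(y,w)$ is constant for $y\in\sigma$, we obtain
\[
\Bigl(\sum_p\norm{\one_\sigma\beta_p}^2\Bigr)^{1/2}\leq\frac2{J\eta^{1/2}}\int_0^1k_s(y,w)f(w)\,dw,\qquad y\in\sigma .
\]
We square this and sum over the cells, each of which has length $1/K$. By Lemma~\ref{lma.c1},
\[
\sum_p\norm{\beta_p}^2\leq\frac{4K}{J^2\eta}\,(8\pi)^2\int_0^1f(w)^2\,dw=256\pi^2\,\frac\tau J\int_0^1f(w)^2\,dw .
\]
Integration over $s$ turns the last integral into $\norm{\psi_{t,q}}^2$, and summation over $q$ completes the proof. \qed

\appendix
\section{}

We verify the two elementary lemmas stated above.

\begin{proof}[Proof of Lemma~\ref{lma.c1}]
If $y,w\in D_j(s)$, then $2^j\leq2/(\abs{y-s}+\abs{w-s})$. Summing the geometric progression, we get
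\[
k_s(y,w)\leq\frac4{\abs{y-s}+\abs{w-s}} .
\]
Split the real line at $s$. The operator with the kernel $1/(\abs{y-s}+\abs{w-s})$ then becomes a $2\times2$ matrix all of whose entries are the Carleman operator. By Proposition~\ref{pr2}, its norm is $2\pi$. This proves the first claim.

If $O(y)\neq O(w)$, then $s$ belongs to the closed interval between $y$ and $w$. So every dyadic interval which contains $y$ and $w$ also contains $s$, and $\kappa(y,w)=J^{-1}k_s(y,w)$. This proves \eqref{c4}, and the bound for the commutator follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma.d1}]
In one variable, $Vf=1\otimes Qf$. Every bounded operator $Y$ in $\h$ can be written as
\[
Y=Y^{00}+V^*Y^{10}+Y^{01}V+V^*Y^{11}V,
\]
where the coefficients act in the new variable:
\[
Y^{00}=\ip1{Y1},\quad Y^{10}=QY1,\quad Y^{01}f=\ip1{YQf},\quad Y^{11}=QYQ-Y^{00}Q .
\]
Indeed, the four terms are equal to $PYP+Y^{00}Q$, $QYP$, $PYQ$ and $QYQ-Y^{00}Q$. All the coefficients have norms at most $2\norm Y$. The same formula, with operator coefficients, holds for operators in the tensor product of $\h$ and another Hilbert space.

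We apply it to $X=\Gamma^*\Gamma-1$ in each of the two variables. This produces sixteen terms whose coefficients have norms at most $4\norm X\leq4\norm\Gamma^2$. A gluing is isometric on $1\otimes\h$ and on $\h\otimes1$, so
\[
(P\otimes1)X(P\otimes1)=(1\otimes P)X(1\otimes P)=0 .
\]
Hence the terms with $\alpha=\alpha'=0$ or $\beta=\beta'=0$ vanish.
\end{proof}

\end{document}
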